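# $\aleph_1$-coseparable groups, $\aleph_1$-separability, and the size of the continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eklof and Shelah showed that, consistently with $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$, a strongly $\aleph_1$-free, $\aleph_1$-coseparable group of cardinality $\aleph_1$ can fail to be $\aleph_1$-separable. We strengthen the conclusion and determine exactly which cardinal arithmetic permits it. Over any model of $2^{\aleph_0}=2^{\aleph_1}$, without changing the continuum function, one can force such a group with a countable subgroup that lies in no proper direct summand. There are strongly $\kappa$-free examples at larger cardinals. Conversely, $2^{\aleph_0}<2^{\aleph_1}$ rules out every example of cardinality below $\aleph_\omega$, and CH rules out examples of all cardinalities.

## 1. Introduction

All groups are abelian. Put $M=\mathbb Z^{(\omega)}$ and $\mathfrak c=2^{\aleph_0}$. A group $A$ is *Whitehead* if $\operatorname{Ext}(A,\mathbb Z)=0$, and *$\aleph_1$-coseparable* if $\operatorname{Ext}(A,M)=0$. It is *$\aleph_1$-separable* if every countable subset lies in a countable free direct summand.

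For regular uncountable $\kappa$, a group $A$ is *$\kappa$-free* if all its subgroups of size $<\kappa$ are free. It is *strongly $\kappa$-free* if every subset of size $<\kappa$ lies in a free subgroup $H$ of size $<\kappa$ with $A/H$ $\kappa$-free.

### Previous results

Shelah showed that non-free $\aleph_1$-coseparable groups of size $\aleph_1$ exist under MA + ¬CH, and consistently with GCH (see [3, Ch. XII]). Eklof and Mekler asked whether the strongly $\aleph_1$-free ones must be $\aleph_1$-separable [3, first edition, p. 454, Problem 5]. The best previous negative result known to me is the following.

> **Theorem (Eklof–Shelah [4]).** It is consistent that there is a strongly $\aleph_1$-free, $\aleph_1$-coseparable group $A$ of size $\aleph_1$ with a countable subgroup $B$ such that $A/B$ is $\aleph_1$-free but $B$ is not a direct summand.

Their model satisfies $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$. They later obtained Whitehead groups of size $\aleph_1$ with free dual, first with ¬CH [5] and then with GCH [6]. These groups are not $\aleph_1$-separable. They are not $\aleph_1$-coseparable either, since $\aleph_1$-coseparable groups are reflexive (Huber [7]).

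In the positive direction, the answer is yes under MA + ¬CH. More generally, it follows from Poór–Shelah [9] that the answer is yes if all ladder systems on $\omega_1$ have $\aleph_0$-uniformization.

### New results

**Theorem A.** *Let $\kappa=\aleph_1$, or let $\kappa>\aleph_1$ be regular and assume $\diamondsuit(S)$ for a non-reflecting stationary set $S\subseteq\kappa$ of ordinals of cofinality $\omega$. Then some ccc forcing of size at most $2^\kappa$ adds a strongly $\kappa$-free, $\aleph_1$-coseparable group $A$ of size $\kappa$, with a countable subgroup $B$, such that $A/B$ is strongly $\kappa$-free and*
$$\operatorname{Hom}(A/B,\mathbb Z)=0 .$$
*In particular, $B$ is contained in no proper direct summand of $A$.*

For $\kappa=\aleph_1$ the ground model is arbitrary, and the theorem strengthens that of [4]. In $L$, by Jensen's results, the hypothesis holds for every regular uncountable $\kappa$ that is not weakly compact.

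Say that a group $G$ satisfies $(*)$ if **at least one** of the following holds:

- $|G|<\aleph_\omega$;
- $\mathfrak c<\aleph_\omega$;
- there is no inner model with a measurable cardinal.

**Theorem B.** *If $2^{\aleph_0}<2^{\aleph_1}$, then every $\aleph_1$-coseparable group satisfying $(*)$ is $\aleph_1$-separable. In particular, CH implies that every $\aleph_1$-coseparable group, of any cardinality, is $\aleph_1$-separable.*

Theorem B follows from a dichotomy in ZFC.

**Theorem C.** *If $C$ is $\aleph_1$-free and satisfies $(*)$, then $\operatorname{Ext}(C,M)$ is zero or has cardinality at least $2^{\aleph_1}$.*

A ccc forcing of size at most $\mathfrak c$ preserves cardinals and the continuum function. So Theorems A and B give the exact range of the Eklof–Shelah theorem.

**Corollary D.** *The following are equivalent.*

1. *$2^{\aleph_0}=2^{\aleph_1}$.*
2. *Some forcing that preserves cardinals and the continuum function forces that there is a strongly $\aleph_1$-free, $\aleph_1$-coseparable group of size $\aleph_1$ that is not $\aleph_1$-separable.*

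One cannot replace $M$ by $\mathbb Z$ in Theorems B and C. Consistently with GCH, counterexamples are the group of [6] and Shelah's group with $\operatorname{Ext}(G,\mathbb Z)\cong\mathbb Q$ [11], respectively. I do not know whether $(*)$ can be omitted.

### Quoted results

We use standard facts about Ext and finite support iterations, together with the following.

- **Pontryagin's criterion** [3, IV.2.3]. A torsion-free group is $\aleph_1$-free if and only if all its finite rank subgroups are finitely generated. In particular, $\aleph_1$-freeness is preserved by forcing.
- **Chase** [1]. If $2^{\aleph_0}<2^{\aleph_1}$, every Whitehead group is strongly $\aleph_1$-free.
- **Donder** [2, Theorem 4.5]. If there is no inner model with a measurable cardinal, every uniform ultrafilter on a cardinal above $\aleph_1$ is $(\omega,\omega_1)$-regular. That is, it has members $Y_\tau$ ($\tau<\omega_1$) such that each point lies in $Y_\tau$ for only finitely many $\tau$. This is needed only for the third alternative in $(*)$.

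## 2. A generic extension of a given group

The strategy of adding a generic group and then iterating splitting posets comes from [4]. Forcing with finite rank partial splittings goes back to [10]. The main point here is a preservation property of the whole iteration.

Call a family $\mathcal L$ of subsets of $\kappa$ *hitting* if every subset of $\kappa$ of size $\kappa$ has infinite intersection with some member of $\mathcal L$. A *$\kappa$-filtration* of a group is a continuous increasing $\kappa$-chain of subgroups of size $<\kappa$ whose union is the group.

**Theorem 2.1.** *Let $\kappa$ be regular and uncountable. Let $C$ be a $\kappa$-free group of size $\kappa$ with a $\kappa$-filtration $(C_\xi)$ such that $C/C_\xi$ is $\aleph_1$-free for stationarily many $\xi$. There is a ccc poset $P$ of size at most $2^\kappa$ such that:*

*(a) $P$ adds an exact sequence $0\to B\to A\to C\to0$ with $B\cong M$ and $\operatorname{Ext}(A,M)=0$;*

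*(b) every hitting family on $\kappa$ in the ground model remains hitting.*

### The forcing

For torsion-free $G$ write $\widehat G=\mathbb Q\otimes G$. Let $B$ be free on $e_0,e_1,\dots$, and put
$$T=\widehat B/B,\qquad W=\widehat C\oplus\widehat B .$$
Let $\widehat B_m$ be the rational span of $\{e_k:k<m\}$, and let $T_m$ be its image in $T$. We write $q\le p$ when $q$ is stronger than $p$.

The poset $Q_0$ consists of the homomorphisms $C\cap U\to T$, where $U$ is a finite-dimensional subspace of $\widehat C$, ordered by extension. The groups $C\cap U$ are finitely generated. Since $T$ is divisible, every condition extends to any larger $U$. Thus $Q_0$ adds a homomorphism $\theta:C\to T$. Put
$$A=\{(c,b)\in C\oplus\widehat B:\ \theta(c)=b+B\}.$$
This is an extension of $C$ by $B$. It spans $W$, and it is $\aleph_1$-free in every further forcing extension.

For a homomorphism $\psi:A\to T$, let $Q_\psi$ consist of the linear maps $s:W'\to\widehat B$, with $W'\subseteq W$ finite-dimensional, such that
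$$s(a)+B=\psi(a)\qquad(a\in A\cap W').$$
The order is extension. If $W''\supseteq W'$ is finite-dimensional, then $A\cap W'$ is a summand of the finitely generated free group $A\cap W''$. So $s$ extends to a condition with domain $W''$. Hence $Q_\psi$ adds a lift of $\psi$ to a homomorphism $A\to\widehat B$.

Consider any finite support iteration that begins with $Q_0$ and has $\dot Q_j=Q_{\dot\psi_j}$ for $j>0$. The conditions of each iterand are ground model objects. Passing to a dense subset, we may therefore describe $P_\alpha$ as the set of ground model sequences $p=(p(j))_{j<\alpha}$ such that:

- $p(0)\in Q_0$, and $p{\restriction}j\Vdash p(j)\in\dot Q_j$ for $j>0$;
- $p(j)$ is trivial (has domain $\{0\}$) outside a finite set $\operatorname{supp}p$.

The order is coordinatewise extension. The next three lemmas apply to any such $P_\alpha$. Throughout, $\chi$ is a sufficiently large regular cardinal.

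Let $D$ be a pure subgroup of $C$. Call $p$ *$D$-adapted* if its domains have the form
$$\operatorname{dom}p(0)=C\cap U_0,\qquad \operatorname{dom}p(j)=U_j\oplus\widehat B_{m_j}\quad(j>0),$$
where for every $j>0$:

(i) $U_j\subseteq U_0$ and $p(0)(C\cap U_j)\subseteq T_{m_j}$;

(ii) $C\cap(U_j+\widehat D)=(C\cap U_j)+D$.

Trivial coordinates satisfy these requirements because $D$ is pure.

**Lemma 2.2.** *Let $N\prec H(\chi)$ contain $C$ and the iteration as elements. Let $D\le C\cap N$ be such that $(C\cap N)/D$ is $\aleph_1$-free. Then every $p\in P_\alpha\cap N$ has a $D$-adapted extension in $N$. In particular, the $0$-adapted conditions are dense.*

*Proof.* The group $C\cap N$ is pure in $C$, and hence so is $D$. We use induction on $j=\max(\{0\}\cup\operatorname{supp}p)$, finding an extension supported in $j+1$. The case $j=0$ is trivial.

Let $j>0$. Choose a finite-dimensional $U\subseteq\widehat C$ in $N$ with $\operatorname{dom}p(j)\subseteq U\oplus\widehat B$. The group $(C\cap(U+\widehat D))/D$ is a finite rank subgroup of $(C\cap N)/D$, so it is finitely generated. Enlarge $U$ by representatives of its generators. This does not change $U+\widehat D$. The enlarged $U$ belongs to $N$ and satisfies (ii).

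Work in $N$. Extend $p(0)$ so that it is defined on $C\cap U$. Choose $m$ such that the image of $C\cap U$ lies in $T_m$ and $\operatorname{dom}p(j)\subseteq U\oplus\widehat B_m$. Strengthen $p{\restriction}j$ further to a condition $q\in P_j$ that forces $s\in\dot Q_j$ for a specific $s\supseteq p(j)$ with domain $U\oplus\widehat B_m$.

Now apply the induction hypothesis to $q$, and put $s$ at coordinate $j$. ∎

For $D$-adapted $p$, let $p^-(0)$ be the restriction of $p(0)$ to $C\cap U_0\cap\widehat D$. For $j>0$, let $p^-(j)$ be the restriction of $p(j)$ to $(U_j\cap\widehat D)\oplus\widehat B_{m_j}$.

**Lemma 2.3.** *Let $p$ be $D$-adapted, with parameters $U_j,m_j$. Let $r$ be $0$-adapted, with parameters $V_j,n_j$. Suppose that $V_0\cap U_0=U_0\cap\widehat D$. Suppose also that $r(j)\supseteq p^-(j)$ for $j=0$ and for all $j\in\operatorname{supp}p\cap\operatorname{supp}r$. Then $p$ and $r$ are compatible.*

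*Proof.* Put
$$H=(C\cap V_0)+(C\cap U_0),\qquad H^+=C\cap(V_0+U_0).$$
The quotient $H^+/H$ is finite. The maps $p(0)$ and $r(0)$ agree on their common domain, so together they define a homomorphism $H\to T_n$ for some $n\ge\max_j n_j$. Extend it to $\theta_1:H^+\to T_n$. Choose
$$\theta_2:H^+\to\bigoplus_{k\ge n}(\mathbb Q/\mathbb Z)e_k$$
with kernel exactly $H$, and set $q(0)=\theta_1+\theta_2$. Then $q(0)$ extends $p(0)$ and $r(0)$, and
$$q(0)(c)\in T_n\ \Longrightarrow\ c\in H. \tag{1}$$

Let $j>0$ lie in both supports, and write $W_1=\operatorname{dom}r(j)$ and $W_2=\operatorname{dom}p(j)$. The hypotheses give $m_j\le n_j$ and $V_j\cap U_j=U_j\cap\widehat D$. So $W_1\cap W_2=\operatorname{dom}p^-(j)$, and the two maps have a common linear extension $q(j)$ to $W_1+W_2$. We claim that $q(0)$ forces
$$A\cap(W_1+W_2)=(A\cap W_1)+(A\cap W_2). \tag{2}$$

Let $(c,b)$ belong to the left side. Write $c=v+u$ with $v\in V_j$ and $u\in U_j$. Since $b\in\widehat B_{n_j}$, (1) gives $c=h_1+h_2$ with $h_1\in C\cap V_0$ and $h_2\in C\cap U_0$. Then
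$$h_2-u=v-h_1\in V_0\cap U_0\subseteq\widehat D .$$
By (ii), $h_2=c'+d$ with $c'\in C\cap U_j$ and $d\in D$. Hence $u-c'\in U_j\cap\widehat D\subseteq V_j$, and so $c-c'\in V_j$. By (i), there is $b'\in\widehat B_{m_j}$ with $(c',b')\in A\cap W_2$. Then $(c-c',b-b')\in A\cap W_1$. This proves (2).

At each remaining coordinate, one of $p(j),r(j)$ is trivial; let $q(j)$ be the other. By induction on $j$, the sequence $q{\restriction}j$ is a condition below both $p{\restriction}j$ and $r{\restriction}j$, and it forces $q(j)\in\dot Q_j$. At coordinates in both supports, the last assertion follows from (2) and the additivity of $\dot\psi_j$. ∎

**Lemma 2.4.** *Let $\lambda\in\{\aleph_1,\kappa\}$, and let $p_\xi\in P_\alpha$ for $\xi<\lambda$. There are a set $X\subseteq\lambda$ of size $\lambda$ and a condition $p^*$ such that every $r\le p^*$ is compatible with $p_\xi$ for all but finitely many $\xi\in X$.*

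*Proof.* Take $N\prec H(\chi)$ of size $\lambda$, with $\lambda+1\subseteq N$, containing all the data. If $\lambda=\kappa$ then $C\cap N=C$, and otherwise $C\cap N$ is free. In either case $C\cap N$ has a $\lambda$-filtration $(D_\xi)$ such that $(C\cap N)/D_\xi$ is $\aleph_1$-free for a stationary set of limit ordinals $\xi$. For these $\xi$, replace $p_\xi$ by a $D_\xi$-adapted extension in $N$, with spaces $U^\xi_j$. Define $p_\xi^-$ using $D_\xi$.

The space $U_0^\xi\cap\widehat D_\xi$ lies in $\widehat D_\zeta$ for some $\zeta<\xi$, and $\widehat D_\zeta$ has fewer than $\lambda$ finite-dimensional subspaces. By Fodor's lemma, $U_0^\xi\cap\widehat D_\xi$ is a fixed space $U^*$ on a stationary set. Thin this out to a set $X$ of size $\lambda$ such that:

- $U_0^\xi\subseteq\widehat D_\zeta$ whenever $\xi<\zeta$ are in $X$;
- the sets $\{0\}\cup\operatorname{supp}p_\xi$ form a $\Delta$-system with root $R$;
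- for $j\in R$, the map $p_\xi^-(j)$ is a fixed map $p^*(j)$.

The last step is possible because, once $U^*$ is fixed, there are only countably many candidates for each of these maps. Let $p^*(j)$ be trivial for $j\notin R$.

The spaces $U_0^\xi/U^*$ for $\xi\in X$ are independent. So any finite-dimensional $V_0\supseteq U^*$ satisfies $V_0\cap U^\xi_0=U^*$ for all but finitely many $\xi\in X$. This gives:

> (†) If $1\le\beta\le\alpha$, $r\in P_\beta$, and $r(j)\supseteq p^*(j)$ for all $j<\beta$, then $r$ is compatible with $p_\xi{\restriction}\beta$ for all but finitely many $\xi\in X$.

Indeed, we may assume that $r$ is $0$-adapted. For all but finitely many $\xi$ we also have $\operatorname{supp}r\cap\operatorname{supp}p_\xi\subseteq R$, so Lemma 2.3 applies.

It remains to check that $p^*$ is a condition. Clearly $p^*(0)\in Q_0$. Suppose inductively that $p^*{\restriction}j$ is a condition, and that some $r\le p^*{\restriction}j$ forces $p^*(j)\notin\dot Q_j$. By (†), $r$ is compatible with some $p_\xi{\restriction}j$. But $p_\xi{\restriction}j$ forces that $p_\xi(j)$, and hence its restriction $p^*(j)$, belongs to $\dot Q_j$. This is a contradiction. ∎

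*Proof of Theorem 2.1.* Each $P_\alpha$ is ccc. Given $\aleph_1$ conditions, apply Lemma 2.4 and take $r$ below $p^*$ and some $p_\xi$. Then $r$ is compatible with $p_\zeta$ for some $\zeta\ne\xi$.

Let $\mu=2^\kappa$. We have $|P_\alpha|\le\mu$ for $\alpha\le\mu$, as well as $\mu^\kappa=\mu$ and $\operatorname{cf}\mu>\kappa$. The usual bookkeeping therefore gives an iteration $P=P_\mu$ in which every homomorphism $A\to T$ of the final model occurs as some $\psi_j$. In that model the first map in the exact sequence
$$\operatorname{Hom}(A,\widehat B)\to\operatorname{Hom}(A,T)\to\operatorname{Ext}(A,B)\to0$$
is onto. This proves (a).

For (b), let $\mathcal L$ be hitting, and let $p$ force that $\dot Y\subseteq\kappa$ has size $\kappa$. Choose $p_\xi\le p$ and distinct ordinals $\nu_\xi$, for $\xi<\kappa$, with $p_\xi\Vdash\nu_\xi\in\dot Y$. Take $X$ and $p^*$ from Lemma 2.4. Choose $L\in\mathcal L$ such that $I=\{\xi\in X:\nu_\xi\in L\}$ is infinite.

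By density, $p^*$ forces that $p_\xi$ is in the generic filter for infinitely many $\xi\in I$. So $p^*$ is compatible with $p$ and forces $\dot Y\cap L$ to be infinite. ∎

## 3. Proof of Theorem A

If $\kappa=\aleph_1$, let $S$ be any stationary, co-stationary set of countable limit ordinals. Otherwise take $S$ from the hypothesis. In both cases $\kappa\setminus S$ is stationary.

### The ladders

We need increasing cofinal maps $\eta_\delta:\omega\to\delta$, for $\delta\in S$, such that
$$\{\operatorname{ran}\eta_\delta:\ \eta_\delta(0)=\nu\}\text{ is hitting, for every }\nu<\kappa. \tag{3}$$

If $\kappa>\aleph_1$, let $(X_\delta)$ be a $\diamondsuit(S)$-sequence. Whenever $X_\delta$ is cofinal in $\delta$, choose $\eta_\delta$ inside $X_\delta$, starting at $\min X_\delta$. Choose the other ladders arbitrarily. Guessing the sets $\{\nu\}\cup(Y\setminus\nu)$ gives (3).

If $\kappa=\aleph_1$, add the ladders generically. A condition assigns finite increasing sequences in $\delta$ to finitely many $\delta\in S$. This forcing is ccc and has size $\aleph_1$.

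To verify (3), fix $\nu$ and let $p$ force that $\dot Y\subseteq\omega_1$ is uncountable. Choose $p_\xi\le p$ forcing distinct ordinals $\nu_\xi$ into $\dot Y$, for $\xi<\omega_1$. We may assume that the domains form a $\Delta$-system and that the $p_\xi$ have a common restriction $p^*\le p$ to its root. Choose $\delta\in S$, above $\nu$ and the root, that is a limit point of the $\nu_\xi$. Put $p'=p^*\cup\{(\delta,\langle\nu\rangle)\}$.

Given $r\le p'$, there is $\xi$ such that $\max r(\delta)<\nu_\xi<\delta$ and $\operatorname{dom}p_\xi\cap\operatorname{dom}r$ is the root. Amalgamate $r$ with $p_\xi$, and append $\nu_\xi$ at $\delta$. By density, $p'$ forces that $\dot Y\cap\operatorname{ran}\eta_\delta$ is infinite. So (3) holds in the extension, where we now work.

### The quotient group

Fix distinct primes $\pi_n>n^2$ for $n\ge1$. Take the rational vector space with basis $x_\nu$ ($\nu<\kappa$) and $z_\delta$ ($\delta\in S$). Let $C$ be the subgroup generated by this basis and the elements
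$$z_{\delta,n}=\frac{z_\delta+x_{\eta_\delta(n)}+n\,x_{\eta_\delta(0)}}{\pi_n}\qquad(\delta\in S,\ n\ge1).$$
Let $C_\alpha$ be generated by those generators with $\nu,\delta<\alpha$. These groups form a $\kappa$-filtration. The following is the standard freeness argument for such groups.

**Lemma 3.1.** *If $\alpha<\beta<\kappa$ and $\alpha\notin S$, then $C_\beta/C_\alpha$ is free.*

*Proof.* First, the ladders $\eta_\delta$ for $\delta\in S\cap\beta$ have pairwise disjoint tails, by induction on $\beta$. A new last ladder meets each earlier ladder in a finite set, so it suffices to shorten the earlier tails. At limit $\beta$, take a club in $\beta$ that contains $0$ and misses $S$. Apply the induction hypothesis within each interval of this club, shortening the tails so that they stay in that interval.

Now choose $n_\delta\ge1$, for $\delta\in S\cap[\alpha,\beta)$, so that the tails $\{\eta_\delta(n):n\ge n_\delta\}$ are disjoint and lie above $\alpha$. Put $L_\delta=\langle x_{\eta_\delta(n)}:n<n_\delta\rangle$. Modulo $L_\delta$, the elements $z_\delta$ and $z_{\delta,n}$ ($1\le n<n_\delta$) generate a cyclic group, because $\pi_nz_{\delta,n}\equiv z_\delta$ and the primes are distinct. Let $z'_\delta$ represent a generator. It is a nonzero rational multiple of $z_\delta$ plus an element of $\widehat L_\delta$.

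For $\nu\in[\alpha,\beta)$, put $x'_\nu=z_{\delta,n}$ if $\nu=\eta_\delta(n)$ lies in one of the chosen tails, and $x'_\nu=x_\nu$ otherwise. In the first case
$$\pi_nx'_\nu-x_\nu\in\mathbb Zz'_\delta+L_\delta,$$
and $L_\delta$ involves only indices below $\nu$. By induction on $\nu$, the elements $x'_\nu$ and $z'_\delta$ generate $C_\beta$ modulo $C_\alpha$. The same triangular relations show that they are linearly independent over $\widehat C_\alpha$. ∎

Thus $C$ satisfies the hypotheses of Theorem 2.1. Force with $P$, obtaining $0\to B\to A\to C\to0$ with $A$ $\aleph_1$-coseparable. The entire forcing is ccc and has a dense subset of size at most $2^\kappa$.

In the extension, $C/C_\alpha$ is still $\kappa$-free for $\alpha\notin S$, by Lemma 3.1. Each $C_\alpha$ is free, and so is its preimage in $A$. Hence both $C$ and $A$ are strongly $\kappa$-free.

Let $h:C\to\mathbb Z$ be a homomorphism in the extension. Choose $a$ such that $Y=\{\xi:h(x_\xi)=a\}$ has size $\kappa$, and fix $\nu<\kappa$. By (3) and Theorem 2.1(b), some ladder with $\eta_\delta(0)=\nu$ meets $Y$ infinitely often. So
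$$\pi_n\ \text{ divides }\ h(z_\delta)+a+n\,h(x_\nu)$$
for infinitely many $n$. Since $\pi_n>n^2$, this integer is zero for infinitely many $n$. Therefore $h(x_\nu)=0$.

This holds for all $\nu$. Each $h(z_\delta)$ is now divisible by every $\pi_n$, so it is zero as well. Thus $\operatorname{Hom}(C,\mathbb Z)=0$.

Finally, suppose $A=A'\oplus A''$ with $B\subseteq A'$ and $A''\ne0$. Being $\aleph_1$-free, $A''$ is not $2$-divisible, so it maps onto $\mathbb Z/2\mathbb Z$. Since $\operatorname{Ext}(A'',\mathbb Z)=0$, this map lifts to a nonzero map $A''\to\mathbb Z$. But $A''$ is a quotient of $C$, a contradiction. This proves Theorem A. ∎

**Remark.** The existence of a pair $(A,B)$ as in Theorem A implies $2^\kappa=\mathfrak c$. Strong $\kappa$-freeness gives $|A/2A|=\kappa$, and $\operatorname{Hom}(A,\mathbb Z)$ both maps onto $\operatorname{Hom}(A,\mathbb Z/2\mathbb Z)$ and embeds in $\operatorname{Hom}(B,\mathbb Z)$. If the ground model already satisfies this necessary equality, our forcing preserves the continuum function.

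## 4. Coding subsets of $\omega_1$ into Ext

### Tame cardinals

Call an ideal $J$ on a set $I$, possibly improper, *bounding* if every function $I\to\omega_1$ is bounded outside some member of $J$. Call a cardinal $\mu$ *tame* if, for every set $I$ and every bounding ideal $J$ on $I$, each function $I\to\mu$ takes only countably many values outside some member of $J$.

The first part of the next lemma adapts the classical argument on descendingly incomplete ultrafilters; compare Kunen–Prikry [8].

**Lemma 4.1.** *Every $\aleph_n$ with $n<\omega$ is tame. If there is no inner model with a measurable cardinal, every cardinal is tame.*

*Proof.* Cardinals up to $\aleph_1$ are tame by definition. Suppose $\mu=\aleph_n\ge\aleph_1$ is tame. Let $J$ be bounding and let $f:I\to\mu^+$. Fix injections $e_\beta:\beta\to\mu$ for $\beta<\mu^+$.

For each $\alpha<\mu^+$, tameness of $\mu$ gives $\sigma_\alpha<\mu$ and $E_\alpha\in J$ such that
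$$e_{f(i)}(\alpha)<\sigma_\alpha\quad\text{whenever } i\notin E_\alpha\text{ and }f(i)>\alpha .$$
Choose an increasing sequence $(\alpha_\nu)_{\nu<\mu}$ on which $\sigma_\alpha$ has a constant value $\sigma$. Let $\gamma<\mu^+$ be its supremum.

If $f(i)\ge\gamma$, the set $\{\nu:e_{f(i)}(\alpha_\nu)<\sigma\}$ has size $<\mu$, so it is contained in some ordinal $b(i)<\mu$. Choose $\nu<\mu$ and $E\in J$ such that $b\le\nu$ outside $E$. If $i\notin E\cup E_{\alpha_\nu}$ and $f(i)\ge\gamma$, then $\nu<b(i)\le\nu$, which is impossible. So $f<\gamma$ outside a member of $J$. Since $|\gamma|\le\mu$, one more use of the tameness of $\mu$ completes the induction.

For the second assertion, suppose $J$ and $f:I\to\mu$ witness that $\mu$ is not tame. The countable subsets of $\mu$, together with the sets whose preimages lie in $J$, generate a proper ideal. Let $\mathcal U$ be an ultrafilter disjoint from this ideal. Every function $\mu\to\omega_1$ is bounded on a member of $\mathcal U$. Hence all members of $\mathcal U$ have size greater than $\aleph_1$.

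Apply Donder's theorem on a member of least size, obtaining sets $Y_\tau\in\mathcal U$ for $\tau<\omega_1$. The function $y\mapsto\max(\{0\}\cup\{\tau:y\in Y_\tau\})$ is at least $\tau$ on $Y_\tau$. So it is bounded on no member of $\mathcal U$, a contradiction. ∎

### Presentations and null sets

Let $C$ be torsion-free of uncountable cardinality $\kappa$, not necessarily regular. Write $C$ as the union of a continuous chain $(C_\alpha)_{\alpha<\kappa}$ of pure subgroups, with $C_0=0$ and each $C_{\alpha+1}/C_\alpha$ of rank one.

Let $F=\bigoplus_{\alpha<\kappa}F_\alpha$, where each $F_\alpha$ is a copy of $M$. Write $m[\alpha]$ for the copy of $m\in M$ in $F_\alpha$. Choose $\varepsilon:F\to C$ so that $F_\alpha$ maps into $C_{\alpha+1}$ and onto $C_{\alpha+1}/C_\alpha$. Put
$$R_\alpha=\{m\in M:\varepsilon(m[\alpha])\in C_\alpha\}.$$
This is a pure subgroup of $M$ of corank one, so $R_\alpha\cong M$.

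The group $\bigoplus_{\beta<\alpha}F_\beta$ maps onto $C_\alpha$. We can therefore choose a homomorphism $t_\alpha:R_\alpha\to\bigoplus_{\beta<\alpha}F_\beta$ such that
$$w_\alpha(r):=r[\alpha]-t_\alpha(r)\in\ker\varepsilon\qquad(r\in R_\alpha).$$
Induction on the largest nonzero coordinate gives $\ker\varepsilon=\bigoplus_\alpha w_\alpha(R_\alpha)$.

A *cocycle* with values in a group $G$ is a family $\varphi=(\varphi_\alpha)$ with $\varphi_\alpha\in\operatorname{Hom}(R_\alpha,G)$. A *coboundary* is a cocycle of the form $\partial g=(g\circ w_\alpha)_\alpha$, where $g\in\operatorname{Hom}(F,G)$. Then $\operatorname{Ext}(C,G)$ is the group of cocycles modulo coboundaries. Values are in $M$ unless stated otherwise. We say that $\varphi$ is *trivial on* $X\subseteq\kappa$ if it agrees on $X$ with a coboundary.

Let $d(\alpha)\subseteq\alpha$ be the countable set of coordinates used by $t_\alpha(R_\alpha)$. Call $X$ *closed* if $d(\alpha)\subseteq X$ for all $\alpha\in X$. Each $\alpha$ lies in a least closed set $\operatorname{cl}(\alpha)$, which is countable.

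For closed $X$ put $F(X)=\bigoplus_{\alpha\in X}F_\alpha$. The same induction gives $F(X)\cap\ker\varepsilon=\bigoplus_{\alpha\in X}w_\alpha(R_\alpha)$. Consequently:
$$\text{if $X$ is closed and }\operatorname{Ext}(\varepsilon F(X),M)=0,\text{ then every cocycle is trivial on }X. \tag{4}$$

Call $E\subseteq\kappa$ *null* if every cocycle vanishing outside $E$ is a coboundary. The null sets form an ideal. A cocycle that is trivial on a co-null set is a coboundary.

### The coding argument

Fix pairwise almost disjoint infinite sets $a_\tau\subseteq\omega$ for $\tau<\omega_1$. Define
$$\Lambda_\tau:M^{(\omega)}\to M,\qquad \Lambda_\tau\big((m_i)_{i<\omega}\big)=\sum_{i\in a_\tau}m_i .$$
Any finitely many of the $\Lambda_\tau$ can simultaneously take arbitrary prescribed values.

**Lemma 4.2.** *Let $R\le M$ be pure of infinite rank. Let $\Theta\subseteq\omega_1$ be countable, and let $v_\tau\in\operatorname{Hom}(R,M)$ for $\tau\in\Theta$. There are homomorphisms $\psi:R\to M^{(\omega)}$ and $u_\tau:M\to M$ such that*
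$$\Lambda_\tau\psi=v_\tau+u_\tau{\restriction}R\qquad(\tau\in\Theta).$$

*Proof.* We may assume $\Theta=\{\tau_0,\tau_1,\dots\}$ is infinite. Let $r_0,r_1,\dots$ be a basis of $R$. Suppose $\psi(r_k)$ and $u_{\tau_k}$ have been chosen for $k<n$.

The group $\langle r_k:k<n\rangle$ is pure and finitely generated, so it is a summand of $M$. Choose $u_{\tau_n}$ so that the equation for $\tau_n$ holds at each $r_k$ with $k<n$. Then choose $\psi(r_n)$ so that the equations for $\tau_0,\dots,\tau_n$ hold at $r_n$. In the end, every equation holds at every basis element. ∎

**Proposition 4.3.** *If $|\operatorname{Ext}(C,M)|<2^{\aleph_1}$, the null ideal is bounding.*

*Proof.* Suppose $f:\kappa\to\omega_1$ is not bounded outside any null set. Replacing $f(\alpha)$ by the supremum of $f$ on $\operatorname{cl}(\alpha)$, we may assume that $f(\beta)\le f(\alpha)$ for $\beta\in d(\alpha)$. For each $\tau<\omega_1$, choose a cocycle $\varphi^\tau$ that vanishes on $\{\alpha:f(\alpha)\le\tau\}$ and is not a coboundary.

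For every $Z\subseteq\omega_1$ we construct an $M^{(\omega)}$-valued cocycle $\psi^Z$ and homomorphisms $g^Z_\tau:F\to M$, for $\tau<\omega_1$, such that:

(a) $g^Z_\tau{\restriction}F_\alpha=0$ if $\tau\ge f(\alpha)$;

(b) $\Lambda_\tau\psi^Z_\alpha=1_Z(\tau)\,\varphi^\tau_\alpha+(\partial g^Z_\tau)_\alpha$ if $\tau<f(\alpha)$;

(c) $\psi^Z_\alpha$ and the maps $g^Z_\tau{\restriction}F_\alpha$ depend on $Z$ only through $Z\cap f(\alpha)$.

Use recursion on $\alpha$. At stage $\alpha$, apply Lemma 4.2 with $R=R_\alpha$, $\Theta=f(\alpha)$ and
$$v_\tau=1_Z(\tau)\,\varphi^\tau_\alpha-g^Z_\tau t_\alpha .$$
By (c) at the coordinates in $d(\alpha)$, these data depend only on $Z\cap f(\alpha)$. Make the same choices for the same data. Let $\psi^Z_\alpha$ be the resulting $\psi$, and put $g^Z_\tau(m[\alpha])=u_\tau(m)$ for $\tau<f(\alpha)$. Use (a) for the other $\tau$. This completes the construction.

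Let $Z\ne Z'$, and let $\tau$ be the least point where they differ, say $\tau\in Z$. We claim that
$$\Lambda_\tau(\psi^Z-\psi^{Z'})=\varphi^\tau+\partial(g^Z_\tau-g^{Z'}_\tau).$$
At coordinates $\alpha$ with $f(\alpha)>\tau$, this follows from (b). If $f(\alpha)\le\tau$, the left side vanishes at $\alpha$ by (c). The right side vanishes there by the choice of $\varphi^\tau$ and by (a), applied to $\alpha$ and to the members of $d(\alpha)$.

Since $\varphi^\tau$ is not a coboundary, neither is $\psi^Z-\psi^{Z'}$. Thus $|\operatorname{Ext}(C,M^{(\omega)})|\ge2^{\aleph_1}$. As $M^{(\omega)}\cong M$, this contradicts the hypothesis. ∎

## 5. Proofs of Theorems C and B

By Lemma 4.1, Theorem C follows from the next statement.

**Theorem 5.1.** *Let $C$ be $\aleph_1$-free with $|\operatorname{Ext}(C,M)|<2^{\aleph_1}$. If either $|C|$ or $\mathfrak c$ is tame, then $\operatorname{Ext}(C,M)=0$.*

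*Proof.* If $C$ is countable, it is free. So let $\kappa=|C|$ be uncountable, and use the notation of Section 4. By Proposition 4.3, the null ideal is bounding.

Suppose first that $\kappa$ is tame. Applying tameness to the identity map gives a countable co-null set. Its closure is countable, so every cocycle is trivial on it by (4). Hence $\operatorname{Ext}(C,M)=0$.

Now suppose that $\mathfrak c$ is tame, and use induction on $\kappa$. For $H\le C$, the map $\operatorname{Ext}(C,M)\to\operatorname{Ext}(H,M)$ is onto. So $\operatorname{Ext}(H,M)=0$ whenever $|H|<\kappa$, by the induction hypothesis. Every ordinal $\gamma<\kappa$ is a closed set. By (4),
$$\text{every cocycle is trivial on every bounded subset of }\kappa. \tag{5}$$

Fix a cocycle $\varphi$. We show that it is a coboundary. Let $\mathcal J$ be the $\sigma$-ideal generated by the null sets and the bounded subsets of $\kappa$.

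**Case 1: $\kappa\notin\mathcal J$.** Call sets outside $\mathcal J$ positive. There are no $\aleph_1$ pairwise disjoint positive sets, since otherwise the function indexing them would contradict the bounding property.

The Ulam–Tarski splitting argument now gives a positive set that cannot be split into two positive sets. Suppose there were none. Build sets $X_s$ for $s\in2^{<\omega_1}$, starting with $X_\emptyset=\kappa$. Partition each $X_s$ into two pieces, both positive if $X_s$ is positive, and take intersections at limits.

Each $\alpha<\kappa$ determines a branch. If all sets along that branch were positive, their successive differences would be $\aleph_1$ disjoint positive sets. So there is a node $s(\alpha)$ with $\alpha\in X_{s(\alpha)}\in\mathcal J$. Since $|2^{<\omega_1}|=\mathfrak c$, the function $s$ takes countably many values outside a null set. This gives $\kappa\in\mathcal J$, a contradiction.

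Let $X$ be a positive set that cannot be split. Then $\mathcal U=\{Y\subseteq\kappa:X\setminus Y\in\mathcal J\}$ is a countably complete ultrafilter containing every final segment of $\kappa$. By (5), choose $g_\gamma:F\to M$ with $\partial g_\gamma=\varphi$ on $\gamma$, for each $\gamma<\kappa$.

Since $M$ is countable, for each $y\in F$ the function $\gamma\mapsto g_\gamma(y)$ has a constant value $g(y)$ on a set in $\mathcal U$. Then $g$ is a homomorphism and $\partial g=\varphi$.

**Case 2: $\kappa\in\mathcal J$.** Write $\kappa=\bigcup_{n<\omega}(\gamma_n\cup E_n)$, with $\gamma_n<\kappa$ and $E_n$ null. We show that, on a co-null set, $\varphi$ is pulled back from a countable free group.

*Step 1: a countable partition.* Define countable ordinals
$$\rho_0(\alpha)=\sup\{\rho_0(\beta)+1:\beta\in d(\alpha)\}.$$
Choose $\zeta<\omega_1$ such that the closed set $X_0=\{\alpha:\rho_0(\alpha)<\zeta\}$ is co-null. Let $l(\alpha)$ be the least $n$ with $\alpha<\gamma_n$, or $\omega$ if there is none. On $X_0$ put
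$$\rho(\alpha)=\zeta\cdot l(\alpha)+\rho_0(\alpha).$$
Then $\rho$ has countable range, and $\rho(\beta)<\rho(\alpha)$ for $\beta\in d(\alpha)$.

If $l(\alpha)<\omega$, the set $\{\beta\in X_0:\rho(\beta)\le\rho(\alpha)\}$ is bounded in $\kappa$. If $l(\alpha)=\omega$, the fibre of $\rho$ containing $\alpha$ is covered by the sets $E_n$. We can therefore partition $X_0$ into countably many *cells* with the following property. On each cell, $\rho$ has a constant value $\tau$, and either the cell is null or $\{\beta\in X_0:\rho(\beta)\le\tau\}$ is bounded.

Fix isomorphisms $j_\alpha:R_\alpha\to M$. Let $Y$ be a subset of a cell on which $\rho=\tau$. By nullity or by (5), there is a homomorphism $g:F\to M$ such that, for all $\beta\in X_0$ with $\rho(\beta)\le\tau$,
$$(\partial g)_\beta=\begin{cases}j_\beta&\text{if }\beta\in Y,\\0&\text{otherwise.}\end{cases} \tag{6}$$

*Step 2: identifying indices.* Let $N\prec H(\chi)$ be countable and contain the presentation, $\varphi$, $\rho$, the partition and the sequence $(j_\alpha)$. Write $\alpha\sim\beta$ if $\alpha$ and $\beta$ belong to the same members of $N\cap\mathcal P(\kappa)$. There are at most $\mathfrak c$ classes.

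Every function on $\kappa$ that belongs to $N$ and has countable range is constant on classes. Also $M\subseteq N$. Hence equivalent indices $\alpha,\beta\in X_0$ lie in the same cell and satisfy
$$R_\alpha=R_\beta,\qquad j_\alpha=j_\beta,\qquad \varphi_\alpha=\varphi_\beta,\qquad g(m[\alpha])=g(m[\beta]) \tag{7}$$
for all $m\in M$ and all $g\in N\cap\operatorname{Hom}(F,M)$.

Fix $r\in M$. For each $\alpha$ with $r\in R_\alpha$, write
$$t_\alpha(r)=\sum_{i<k}m_i[\xi_i(\alpha)],$$
with nonzero $m_i$ and increasing indices $\xi_i(\alpha)$. As before, $k$ and the $m_i$ depend only on the class of $\alpha$. Each $\xi_i$ is a partial function in $N$, so preimages under $\xi_i$ of sets in $N$ belong to $N$. Therefore
$$\alpha\sim\beta\ \Longrightarrow\ \xi_i(\alpha)\sim\xi_i(\beta). \tag{8}$$

Map each $\alpha$ to the countable set of classes that meet $\operatorname{cl}(\alpha)$. This map has at most $\mathfrak c$ values. By tameness, it has countably many values on a co-null subset of $X_0$. The closure $X\subseteq X_0$ of that subset is co-null and meets only countably many classes. Let $\Sigma$ be the set of these classes.

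Put $\bar F=\bigoplus_{s\in\Sigma}M$. Define $\sigma:F(X)\to\bar F$ by $\sigma(m[\alpha])=m[s]$ for $\alpha\in s\cap X$. By (7) and (8), the objects $\rho(s)$, $R_s$, $j_s$, $\varphi_s$ and $\bar w_s=\sigma w_\alpha$ are well defined, independently of $\alpha\in s\cap X$. Moreover, $\bar w_s(r)-r[s]$ involves only coordinates $s'$ with $\rho(s')<\rho(s)$.

In a finite sum $\sum_s\bar w_s(r_s)$ with all $r_s\ne0$, the coordinate at each $s$ of maximal $\rho$ is $r_s$. So the maps $\bar w_s$ are injective and the sum
$$\bar K=\bigoplus_{s\in\Sigma}\bar w_s(R_s)$$
is direct. Call $\Delta\subseteq\Sigma$ *initial* if $s\in\Delta$ and $\rho(s')<\rho(s)$ imply $s'\in\Delta$. Let $\bar F(\Delta)$ be the sum of the coordinates in $\Delta$. For initial $\Delta$, the same observation gives
$$\bar K\cap\bar F(\Delta)=\bigoplus_{s\in\Delta}\bar w_s(R_s). \tag{9}$$

*Step 3: the countable group $\bar C=\bar F/\bar K$ is free.* Let $\bar C^\tau$ be the image of the coordinates $s$ with $\rho(s)<\tau$. These groups form a continuous chain, and (9) gives
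$$\bar C^{\tau+1}/\bar C^\tau\cong\bigoplus_{\rho(s)=\tau}M/R_s .$$
These quotients are torsion-free. So $\bar C$ is torsion-free and each $\bar C^\tau$ is pure.

Let $H\ne0$ be a finite rank subgroup of $\bar C$. By purity and continuity, there is $\tau$ with $H\subseteq\bar C^{\tau+1}$ and $H\not\subseteq\bar C^\tau$. The image of $H$ in the displayed sum is supported on a finite set $\Delta_0$ of classes with $\rho=\tau$. Choose $s\in\Delta_0$ such that $H$ has nonzero projection to $M/R_s$.

The cells belong to $N$, and sets in $N$ separate distinct classes. So there is $Y\in N$, contained in a cell, that contains $s$ and misses the other classes in $\Delta_0$. By elementarity, choose $g\in N$ satisfying (6) for $Y$. By (7), $g{\restriction}F(X)=\bar g\sigma$ for a homomorphism $\bar g:\bar F\to M$.

Put $\Delta=\Delta_0\cup\{s':\rho(s')<\tau\}$, an initial set, and define
$$h=\operatorname{pr}_s-\,j_s^{-1}\bar g:\ \bar F(\Delta)\to M .$$
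For $r\in R_s$ we have $h\bar w_s(r)=r-j_s^{-1}j_s(r)=0$. For $s'\in\Delta\setminus\{s\}$, both $\operatorname{pr}_s$ and $\bar g$ vanish on $\bar w_{s'}(R_{s'})$.

By (9), $h$ induces a homomorphism on the image of $\bar F(\Delta)$ in $\bar C$, and this image contains $H$. Modulo $R_s$, the induced map is the projection to $M/R_s$. It is therefore nonzero on $H$.

Thus $H$ has a nonzero homomorphism to a free group, so $H\cong\mathbb Z\oplus H'$ for some subgroup $H'$. By induction on rank, all finite rank subgroups of $\bar C$ are free. Pontryagin's criterion shows that $\bar C$ is free.

*Step 4: conclusion.* Since $\bar C$ is free, $\bar K$ is a summand of $\bar F$. So the homomorphism $\bar K\to M$ given by $\bar w_s(r)\mapsto\varphi_s(r)$ extends to $\bar F$. Compose this extension with $\sigma$, and extend by zero on the coordinates outside $X$. The coboundary of the resulting map agrees with $\varphi$ on $X$. As $X$ is co-null, $\varphi$ is a coboundary. ∎

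**Proof of Theorem B.** Assume $2^{\aleph_0}<2^{\aleph_1}$, and let $A$ be $\aleph_1$-coseparable and satisfy $(*)$. By Chase's theorem, every countable subset of $A$ lies in a countable free subgroup $B$ with $A/B$ $\aleph_1$-free. The exact sequence
$$\operatorname{Hom}(B,M)\to\operatorname{Ext}(A/B,M)\to\operatorname{Ext}(A,M)=0$$
gives $|\operatorname{Ext}(A/B,M)|\le2^{\aleph_0}<2^{\aleph_1}$. The group $A/B$ also satisfies $(*)$, so $\operatorname{Ext}(A/B,M)=0$ by Theorem C. Since $B$ is isomorphic to a summand of $M$, we get $\operatorname{Ext}(A/B,B)=0$. Hence $B$ is a direct summand of $A$. ∎

In particular, both questions (0.1) and (0.2) of [4] have positive answers whenever $2^{\aleph_0}<2^{\aleph_1}$.
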